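\documentclass[12pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nC}[1]{\|#1\|_{\cC}}
\newcommand{\nO}[1]{\|#1\|_{\cO}}
\newcommand{\ks}{\kappa_{\mathrm{sep}}}
\allowdisplaybreaks

\begin{document}

\title{When Is Source-Channel Separation Optimal\\ on a Two-Way Channel?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when separate source and channel coding is optimal for the lossless exchange of correlated sources over a discrete memoryless two-way channel. For every finite source pair and every channel, separation is optimal if and only if the sources are independent given their common part, or separation already attains Shannon's outer bound. The same criterion holds at all distortion levels for Gaussian sources under squared error, for finite sources under logarithmic loss, and for binary sources without Wyner--Ziv rate loss. The comparison is with the best adaptive channel codes, although their performance is unknown in general. The main step shows that any other source pair can produce channel inputs with an essentially arbitrary joint distribution, at a positive rate and at no net communication cost. We also find the worst-case loss of separation on each channel, and we show that on the binary multiplying channel the common-part condition alone decides optimality.
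\end{abstract}

\section{Introduction}
In a two-way channel (TWC) \cite{shannon}, two terminals send and receive at the same time over a shared medium. When they exchange correlated sources, the usual design is separate source-channel coding (SSCC): each source is compressed against the side information at the other end, and the resulting bits are carried by a channel code. Shannon observed that joint source-channel coding (JSCC) can do better \cite[Sec.~14]{shannon}. In his example, the source distribution happens to be a good input distribution for the channel.

This paper asks for which pairs of sources and channels such an improvement exists. One might expect that a weakly correlated source, or one whose statistics are unrelated to the channel, gives none. We show that no matching of this kind is needed.

\subsection{Literature Review}
Shannon bounded the capacity region from inside using independent inputs and from outside using arbitrarily correlated inputs. The bounds meet for channels with suitable symmetry \cite{shannon,symmetry}. In general, adaptive codes improve the inner bound \cite{schalkwijk,han,meeuwissen}, and the outer bound can be tightened \cite{zbs,hw}. Even for the binary multiplying channel (BMC), the equal-rate capacity is only known to lie in $[0.631168,0.639091]$, against Shannon's outer bound of $0.694242$ \cite{gg}.

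On the source coding side, Kaspi \cite{kaspi} characterized interactive lossy compression. Separation is optimal over a pair of independent one-way channels \cite{maor}, and for independent sources in memoryless unicast networks \cite{tian}.

\subsection{Notation and Problem Setup}
The terminals are indexed by $j\in\{1,2\}$, and $j'$ denotes the other terminal. We write $A^n=(A_1,\dots,A_n)$, $A-B-C$ for a Markov chain, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. Information is in bits unless stated otherwise. Inequalities between vectors are componentwise.

Terminal $j$ observes $S_j^K$, where the pairs $(S_{1,i},S_{2,i})$ are independent and identically distributed (i.i.d.). It reconstructs $S_{j'}^K$ under a per-letter distortion measure $d_{j'}$ after $N$ uses of a discrete memoryless TWC (DM-TWC) $P_{Y_1,Y_2|X_1,X_2}$. The channel alphabets are finite, and the input alphabets are $\cX_1$ and $\cX_2$. We seek the smallest ratio $N/K$.

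\subsection{Related Work and Our Approach}
G\"und\"uz \emph{et al.} \cite[Sec.~VIII]{gunduz} gave inner and outer bounds for lossless exchange, using the correlation-preserving codes of \cite{ces}. Weng, Alajaji, and Linder \cite{wal} constructed an adaptive hybrid scheme for the lossy problem. They also proved that SSCC is optimal on symmetric channels for four source classes: independent sources, lossless transmission, sources without Wyner--Ziv (WZ) rate loss, and sources that are independent given a common part. These results give sufficient conditions for separation and particular examples in which it fails.

A necessary condition requires beating an optimal channel code that we do not know. We therefore use that code as a black box for almost all of the traffic. On a small fraction of the channel uses, we instead send correlated inputs that operate near Shannon's outer bound. The terminals obtain these inputs by announcing which source blocks fall in certain rare sets. The announcements have no net cost, because they shorten the remaining source descriptions by their own length.

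Several ingredients are borrowed. Charging nothing for such announcements is the bootstrapping idea of the BMC strategies in \cite{schalkwijk,meeuwissen}, where participation flags also appear (see \cite{gg}). Our input synthesis is a form of secure two-party sampling, for which every nontrivial correlation is known to suffice \cite{kilian,wir}. We prove the version we need directly, because each terminal may use only its lossy description while the other holds additional side information. That proof uses parities and repetition, as in \cite{maurer,dks}. The coding scheme is a hybrid code \cite{mlk}, analyzed by the binning method of \cite{yag}.

\subsection{Summary of Contributions}
\noindent$\bullet$ \textbf{Inner Bound}: Under a single-letter condition on the source descriptions, a positive fraction of the channel uses can operate at any interior point of Shannon's outer bound (Theorem~\ref{thm:forward}).

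\noindent$\bullet$ \textbf{Complete Separation Theorems}: Theorem~\ref{thm:main} gives a necessary and sufficient condition for the optimality of SSCC on an arbitrary DM-TWC, for lossless transmission and for three lossy models. Theorem~\ref{thm:worst} gives the exact worst-case loss of SSCC in lossless transmission.

\noindent$\bullet$ \textbf{Consequences}: We settle the separation question on the BMC for these models (Example~\ref{ex:bmc}). We also obtain a necessary condition for a finite-length adaptive strategy to reach the boundary of the capacity region (Corollary~\ref{cor:channel}).

Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:forward} presents the forward theorem, which Section~\ref{sec:special} specializes to the four source models. Section~\ref{sec:complete} contains the converses and the separation theorems. Examples and conclusions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusion}. The longer proofs are in the appendix.

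\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
In an $(N,K)$ code, the input $X_{j,n}$ is a function of $(S_j^K,Y_j^{n-1})$, and the reconstruction $\hat S_{j'}^K$ is a function of $(S_j^K,Y_j^N)$.

\begin{definition}
For $D=(D_1,D_2)$, the optimal bandwidth $\kappa^*(D)$ is the infimum of $\limsup N/K$ over code sequences with $K\to\infty$ and
\[
\limsup \frac1K\sum_{i=1}^K\E\, d_j(S_{j,i},\hat S_{j,i})\le D_j,\qquad j=1,2.
\]
For lossless transmission, we require instead that the block error probabilities vanish.
\end{definition}

We omit $D$ when it is clear. A diagonal argument shows that
\begin{equation}\label{eq:closed}
\kappa^*(D)\le\liminf_{L\to\infty}\kappa^*(D^{(L)})\qquad\text{whenever } D^{(L)}\to D.
\end{equation}

For finite sources, the G\'acs--K\"orner common part $S_0$ is the connected component of the bipartite support graph that contains $(S_1,S_2)$. Both terminals know it.

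\begin{definition}
A finite source pair is \emph{trivially correlated} if $S_1-S_0-S_2$. A nondegenerate Gaussian pair is trivially correlated if it is independent; in that case $S_0$ is constant.
\end{definition}

For example, a pair with full support is trivially correlated only if it is independent.

\subsection{Rate-Distortion Functions}\label{sec:rd}
Let $R_{S|Z}$ be the conditional rate-distortion function, and put
\[
R(D)=\big(R_{S_1|S_2}(D_1),\,R_{S_2|S_1}(D_2)\big).
\]
No source code, interactive or not, can use lower rates. We consider four models in which these rates are attained by Slepian--Wolf or WZ coding \cite{egk,cw}.
\begin{itemize}
\item[(M1)] \emph{Lossless transmission of finite sources.} Here $R_j(D)=H(S_j|S_{j'})$.
\item[(M2)] \emph{Finite sources under logarithmic loss.} The reconstruction $\hat s$ is a distribution and $d_j(s,\hat s)=-\log\hat s(s)$. For $D_j\ge0$, we have $R_j(D)=\max\{H(S_j|S_{j'})-D_j,0\}$.
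\item[(M3)] \emph{Gaussian sources under squared error.} The sources have zero mean, unit variance, and correlation $\rho\in(-1,1)$. For $D_j>0$, we have $R_j(D)=\max\{\frac12\log\frac{1-\rho^2}{D_j},0\}$.
\item[(M4)] \emph{Binary sources without rate loss.} The reconstruction alphabets are finite, and the WZ functions equal the conditional rate-distortion functions at $D$. An instance appears in \cite[Example~5]{wal}.
\end{itemize}

\subsection{Capacity Bounds for DM-TWCs}
Let $\cC$ be the capacity region under average error probability, with adaptive coding allowed. It is closed and convex. Shannon \cite[Sec.~15]{shannon} showed that if independent finite-valued variables $M_1,M_2$ drive any adaptive encoders for $N$ channel uses, then
\begin{equation}\label{eq:derived}
\frac1N\big(I(M_1;Y_2^N|M_2),\,I(M_2;Y_1^N|M_1)\big)\in\cC .
\end{equation}
For an input distribution $Q$, put $I_j(Q)=I(X_j;Y_{j'}|X_{j'})$, which is continuous and concave in $Q$. Shannon's outer bound is the compact convex set
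\[
\cO=\{r\ge0: r_1\le I_1(Q),\ r_2\le I_2(Q)\text{ for some }Q\}\supseteq\cC .
\]
The one-way capacities $C_j=\max_Q I_j(Q)$ are attained with a constant input at terminal $j'$. We assume $C_1,C_2>0$.\footnote{Otherwise $\cC=\cO$, and Lemma~\ref{lem:cut} shows that SSCC is optimal in all four models.}

For a rate pair $R\ge0$, define
\[
\nC{R}=\min\{\kappa\ge0:R\in\kappa\cC\},\qquad \nO{R}=\min\{\kappa\ge0:R\in\kappa\cO\}.
\]
Thus $\nC{R}$ is the number of channel uses needed per $R_1$ bits sent one way and $R_2$ bits sent the other. Both functions are continuous, monotone, and positively homogeneous, and they agree on the axes. Time sharing gives $\nO{R}\le\nC{R}\le2\nO{R}$.

The bandwidth $\ks(D)$ of SSCC is the infimum of $\nC{R}$ over the rate pairs of all source codes, including interactive ones, that meet the distortion constraints. Hence $\ks(D)\ge\nC{R(D)}$ in general. In (M1)--(M4),
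\begin{equation}\label{eq:sep}
\kappa^*\le\ks=\nC{R(D)}.
\end{equation}

\section{Forward JSCC Theorem Based on Input Synthesis}\label{sec:forward}

\subsection{A Correlation Condition}
\begin{definition}
\emph{Descriptions} at distortion $D$ are finite-valued variables $U_1,U_2$ with $U_1-S_1-S_2-U_2$, together with maps $h_j$ such that $\E\,d_j(S_j,h_j(U_j,S_{j'}))\le D_j$. We require that $d_j(s,\hat s)\le w_j(s)$ for all $\hat s$ in the range of $h_j$, for some $w_j$ with $\E\,w_j(S_j)<\infty$. Their rates are $R_j=I(U_j;S_j|S_{j'})$.
\end{definition}

We will assume that there are zero-mean variables $\varphi_j=\varphi_j(U_j)$ with
\begin{equation}\label{eq:cond}
|\E[\varphi_1\varphi_2]|>\alpha_1\alpha_2,\qquad\text{where }\alpha_j=\big\|\E[\varphi_j|S_{j'}]\big\|_2 .
\end{equation}
The left side measures the correlation that the descriptions can supply. Each $\alpha_j$ measures how well the other terminal can already predict $\varphi_j$.

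Condition \eqref{eq:cond} implies $R_1,R_2>0$. Indeed, if $R_1=0$, then both $U_1-S_1-S_2$ and $U_1-S_2-S_1$ hold. Hence $\xi=\E[\varphi_1|S_1,S_2]$ equals both $\E[\varphi_1|S_1]$ and $\E[\varphi_1|S_2]$, and
\[
|\E[\varphi_1\varphi_2]|=\big|\E\big[\xi\,\E[\varphi_2|S_1]\big]\big|\le\alpha_1\alpha_2 .
\]

\subsection{Synthesis of Correlated Channel Inputs}
Correlation between the inputs is not enough by itself. The bound $I_1(Q)$ assumes that terminal~2 knows nothing about $X_1$ beyond what $X_2$ reveals. The next lemma produces inputs that nearly have this property in both directions.

\begin{lemma}[Input Synthesis]\label{lem:synth}
Assume \eqref{eq:cond}, and let $r\ge0$ satisfy $\nO{r}<1$. There are $k_0\in\mathbb N$ and $\pi>0$ with the following property. For every $k\ge k_0$, each terminal $j$ can extend $U_j^k$ by private randomization to a finite-valued variable $V_j$, which determines a flag $F_j\in\{0,1\}$ and a channel input $X_j$, so that:
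\begin{enumerate}
\item $X_j$ is uniform on $\cX_j$ and independent of the sources;
\item the event $E=\{F_1=F_2=1\}$ has probability $\pi$;
\item if $(Y_1,Y_2)$ is the channel response to $(X_1,X_2)$, then
\begin{equation}\label{eq:synth}
I(X_j;Y_{j'}\mid S_{j'}^k,V_{j'},E)\ge r_j,\qquad j=1,2.
\end{equation}
\end{enumerate}
The numbers $k_0$ and $\pi$ depend only on the channel, on $r$, and on the law of $(S_1,S_2,\varphi_1,\varphi_2)$.
\end{lemma}

Conditioning on $E$ in \eqref{eq:synth} means that the information is computed under the law given that event. The proof is in Appendix~\ref{app:synth}. The terminals first form signs with a small correlation $\varepsilon$, about which the other terminal has information of order $\eta\ll\varepsilon$. Selecting patterns of $O(1/\varepsilon)$ such signs then produces the desired input law, while the total excess knowledge is only $O(\eta/\varepsilon)$.

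\subsection{Main Result: JSCC Achievability}
\begin{theorem}\label{thm:forward}
Consider descriptions at distortion $D$ that have rates $R=(R_1,R_2)$ and satisfy \eqref{eq:cond}. For every $r\ge0$ with $\nO{r}<1$, there is $\theta>0$ such that $\theta r\le R$ and
\begin{equation}\label{eq:forward}
\kappa^*(D)\le\theta+\nC{R-\theta r}.
\end{equation}
The number $\theta$ depends only on the channel, on $r$, on the law of $(S_1,S_2,\varphi_1,\varphi_2)$, and on a positive lower bound for $R_1$ and $R_2$. If $U_j=S_j$ for $j=1,2$, the bound holds for lossless transmission.
\end{theorem}

The proof is in Appendix~\ref{app:forward}. The scheme has two phases. In the first, an optimal two-way channel code carries bin indices of the flags and of the descriptions. In the second, the terminals send $X_1$ and $X_2$ uncoded, once for each block in which both flags are raised. The second phase takes $\theta$ channel uses per source symbol and relieves the first phase of $\theta r$ bits. The flags do not appear in \eqref{eq:forward}, because their entropy cancels by the chain rule.

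\section{Special Cases}\label{sec:special}
In each of our four models, nontrivial correlation gives condition \eqref{eq:cond}.

\begin{proposition}\label{prop:models}
In any of (M1)--(M4), suppose that the sources are not trivially correlated and that both coordinates of $R(D)$ are positive. Then for every $r\ge0$ with $\nO r<1$, there is $\theta>0$ such that $\theta r\le R(D)$ and $\kappa^*\le\theta+\nC{R(D)-\theta r}$.
\end{proposition}

\begin{IEEEproof}
\emph{(M1).} Take $U_j=S_j$. Choose a value of $S_0$, of probability $p>0$, given which the sources are dependent. The conditional law has a connected support graph, so its maximal correlation $\lambda$ lies in $(0,1)$ \cite{wits}. Under this law there are singular functions $\varphi_j(S_j)$ of zero mean and unit variance with $\E[\varphi_j|S_{j'}]=\lambda\varphi_{j'}$. Extend them by zero to the other components. Then
\[
\E[\varphi_1\varphi_2]=p\lambda>p\lambda^2=\alpha_1\alpha_2,
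\]
and Theorem~\ref{thm:forward} applies.

\emph{(M2).} Let $U_j=S_j$ with probability $p_j=R_j(D)/H(S_j|S_{j'})$, and let $U_j$ be an erasure otherwise, independently of everything else. The rates equal $R(D)$, and $H(S_j|U_j,S_{j'})=D_j$. Use the functions from (M1), set to zero on erasures. Both sides of \eqref{eq:cond} are multiplied by $p_1p_2$, so the condition persists. Reconstruct by the posterior mixed with the uniform distribution, the latter having weight $\zeta>0$. The loss is then bounded, and its mean is at most $D_j-\log(1-\zeta)$. Apply Theorem~\ref{thm:forward}, whose $\theta$ does not depend on $\zeta$, and let $\zeta\to0$ in \eqref{eq:closed}.

\emph{(M3).} Let $\tilde U_j=S_j+N_j$ be the Gaussian WZ test channels, with independent noises. They have rates $R(D)$ and attain $D$ with linear reconstruction. Moreover,
\[
|\E[\tilde U_1\tilde U_2]|=|\rho|>\rho^2=\big\|\E[\tilde U_1|S_2]\big\|_2\,\big\|\E[\tilde U_2|S_1]\big\|_2 .
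\]
Take nested finite partitions of the line that generate the Borel sets. Let $U_j^{(L)}$ be the cell of $\tilde U_j$ in the $L$th partition, and put $\varphi_j^{(L)}=\E[\tilde U_j|U_j^{(L)}]$. These variables have mean zero and converge to $\tilde U_j$ in $L^2$. Hence \eqref{eq:cond} holds at some level $L_0$.

For $L\ge L_0$, use the descriptions $U_j^{(L)}$ with the fixed functions $\varphi_j^{(L_0)}$. Their rates lie between the positive rates at level $L_0$ and $R(D)$. In the linear reconstruction, replace $\tilde U_j$ by $\varphi_j^{(L)}$ and clip the result to $[-L,L]$. The distortions tend to $D$, and we may take $w_j(s)=2s^2+2L^2$. Theorem~\ref{thm:forward} holds with one $\theta$ for all $L\ge L_0$. Monotonicity of $\nC{\cdot}$ and \eqref{eq:closed} finish this case.

\emph{(M4).} Take optimal WZ descriptions. Let $\tilde S_j$ be $S_j$ normalized to zero mean and unit variance, and put $\rho=\E[\tilde S_1\tilde S_2]$. Nontrivial correlation means that $0<|\rho|<1$. Let $\varphi_j=\E[\tilde S_j|U_j]$. Since $S_j$ is binary, $\E[\varphi_j|S_j]=c_j\tilde S_j$ with $c_j=\E[\varphi_j^2]$. Since $R_j>0$, the variable $U_j$ depends on $S_j$, and so $c_j>0$. Therefore
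\[
|\E[\varphi_1\varphi_2]|=c_1c_2|\rho|>c_1c_2\rho^2=\alpha_1\alpha_2,
\]
and Theorem~\ref{thm:forward} applies.
\end{IEEEproof}

\section{Converse Results and Complete Separation Theorems}\label{sec:complete}

\subsection{Two Outer Bounds}
The first bound is \cite[Lemma~2]{wal}; see also \cite[Prop.~8.2]{gunduz}. The second is a conditional form of the separation theorem for independent sources \cite{tian}. Both are proved for (M1)--(M4) in Appendix~\ref{app:converse}. In the lossless case, $R_{S_j|Z}(D_j)$ stands for $H(S_j|Z)$.

\begin{lemma}[Cut-Set Bound]\label{lem:cut}
$\kappa^*\ge\nO{R(D)}$.
\end{lemma}

\begin{lemma}\label{lem:genie}
If $Z$ is finite-valued and $S_1-Z-S_2$, then $\kappa^*\ge\nC{(R_{S_1|Z}(D_1),R_{S_2|Z}(D_2))}$.
\end{lemma}

\subsection{Complete Separation Theorems}
\begin{theorem}[Optimality of Separation]\label{thm:main}
For any DM-TWC and any source in (M1)--(M4), we have $\kappa^*=\ks$ if and only if at least one of the following holds:
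\begin{itemize}
\item[(a)] the sources are trivially correlated;
\item[(b)] $\nC{R(D)}=\nO{R(D)}$, that is, the capacity region reaches Shannon's outer bound in the direction of $R(D)$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Write $R=R(D)$. Under (a), $S_{j'}$ determines $S_0$ and is independent of $S_j$ given $S_0$. Hence $R_{S_j|S_0}=R_{S_j|S_{j'}}$, and Lemma~\ref{lem:genie} with $Z=S_0$ matches \eqref{eq:sep}. Under (b), Lemma~\ref{lem:cut} matches \eqref{eq:sep}.

Suppose that both conditions fail. The two functions in (b) agree on the axes, so both coordinates of $R$ are positive. Choose $t$ with $\nO R<t<\nC R$, and apply Proposition~\ref{prop:models} with $r=R/t$. This gives
\[
\kappa^*\le\theta+\Big(1-\frac\theta t\Big)\nC R=\ks-\theta\Big(\frac{\nC R}{t}-1\Big)<\ks .
\]
\end{IEEEproof}

In particular, SSCC is optimal for the lossless exchange of all finite sources exactly when $\cC=\cO$. For the ``only if'' part, note that appending independent components to a nontrivially correlated pair points $R(D)$ in any prescribed direction with positive coordinates.

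The strict improvement also extends to small Hamming distortions, where WZ rate loss can occur.

\begin{corollary}
Suppose that (a) and (b) both fail for the lossless transmission of a finite source. Under Hamming distortion, $\kappa^*(D)<\ks(D)$ for all sufficiently small $D$.
\end{corollary}

\begin{IEEEproof}
The lossless value of $\kappa^*$ bounds $\kappa^*(D)$ from above. By Theorem~\ref{thm:main}, it is smaller than $\nC{R(0)}$. On the other hand, $\ks(D)\ge\nC{R(D)}\to\nC{R(0)}$ as $D\to0$.
\end{IEEEproof}

The next theorem, proved in Appendix~\ref{app:worst}, determines how large the improvement can be.

\begin{theorem}[Worst-Case Loss]\label{thm:worst}
Fix a DM-TWC, and let $\Gamma\in[1,2]$ be the least number with $\cO\subseteq\Gamma\cC$. For lossless transmission, the supremum of $\ks/\kappa^*$ over all finite sources with $\ks>0$ equals $\Gamma$.
\end{theorem}

\section{Examples and Discussion}\label{sec:examples}

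\subsection{Examples}
\begin{example}[\bf Symmetric Channels]
If Shannon's inner and outer bounds coincide, then (b) always holds. This accounts for the separation results of \cite{wal} within our four models. When the sources are trivially correlated, no assumption on the channel is needed.
\end{example}

\begin{example}[\bf The Binary Multiplying Channel]\label{ex:bmc}
Let $Y_1=Y_2=X_1X_2$ with binary inputs. We show that (b) fails in every direction with two positive coordinates. The argument reveals both past inputs to the terminals, as in \cite{zbs,hw}.

Suppose that $R\in\cC$ has positive coordinates and that $\nO R=1$. The convex set $\cO$ contains $(1,0)$, $(0,1)$, and $(\frac23,\frac23)$, so $R_1+R_2>1$. Take channel codes that achieve $R$. Along a subsequence, their time-averaged input laws converge to some $Q$, and Shannon's converse gives $I_j(Q)\ge R_j$. Deleting the mass $Q(0,0)$ and renormalizing multiplies both $I_1(Q)$ and $I_2(Q)$ by $1/(1-Q(0,0))$. Since $\nO R=1$, it follows that $Q(0,0)=0$.

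Let $G_n=(X_1^{n-1},X_2^{n-1})$. Fixing $G_n$ fixes the past outputs and constrains the two messages $M_1,M_2$ separately. Hence $X_{1,n}$ and $X_{2,n}$ are independent given $G_n$. By Fano's inequality,
\[
NR_j-o(N)\le I(M_j;G_{N+1}|M_{j'})\le\sum_{n=1}^N H(X_{j,n}|G_n).
\]
The binary entropy satisfies $H_{\rm b}(p)\le2\sqrt p$. Applying this to the smaller of $p$ and $p'$ gives $H_{\rm b}(p)+H_{\rm b}(p')\le1+2(pp')^{1/4}$. Take $p$ and $p'$ to be the conditional probabilities of the input $0$ at the two terminals. Jensen's inequality yields
\[
R_1+R_2\le1+2\,Q(0,0)^{1/4}=1,
\]
which is a contradiction.

Consequently, in (M1)--(M4) with both rates positive, \emph{SSCC is optimal on the BMC if and only if the sources are trivially correlated}. It is strictly suboptimal for the lossless exchange of a doubly symmetric binary source with any crossover probability in $(0,\frac12)$. It is also strictly suboptimal for every Gaussian pair with $\rho\ne0$ and $D_1,D_2<1-\rho^2$. The bound of \cite{gg} and Theorem~\ref{thm:worst} give $\Gamma>1.086$.
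\end{example}

\subsection{Consequence for Adaptive Channel Coding}
The channel itself creates correlation between the terminals. An optimal strategy cannot discard this correlation unless it already attains the outer bound.

\begin{corollary}\label{cor:channel}
Let the DM-TWC be deterministic or have a common output $Y_1=Y_2$. Let $c$ be the rate pair \eqref{eq:derived} of a strategy of length $N$, with $c_1,c_2>0$. Suppose that the final views $(M_1,Y_1^N)$ and $(M_2,Y_2^N)$ are not trivially correlated. Then $\nC c=1$ if and only if $\nO c=1$.
\end{corollary}

\begin{IEEEproof}
Since $\nO c\le\nC c\le1$, it suffices to rule out $\nO c<\nC c=1$. By the assumption on the channel, the view of terminal $j$ has conditional entropy $H(M_j)-Nc_j$ given the other view. For large $T$, append independent finite-valued variables $M_j'$ that raise these conditional entropies to $Tc_j$.

The enlarged views form a nontrivially correlated source. By Theorem~\ref{thm:main}, they can be exchanged losslessly with bandwidth less than $T$. Run the strategy on many independent copies and then exchange the enlarged views. This conveys the independent sources $(M_j,M_j')$, of entropies $(N+T)c_j$, with bandwidth less than $N+T$. That contradicts Lemma~\ref{lem:genie} with constant $Z$.
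\end{IEEEproof}

For $N=1$, the corollary concerns Shannon's inner bound. A point of that bound which meets the hypotheses is improved by adaptation whenever it lies strictly inside the outer bound.

\section{Conclusions}\label{sec:conclusion}
For lossless exchange over a two-way channel, separation is optimal for only two reasons: the sources have no correlation beyond their common part, or correlated inputs cannot improve on the capacity region in the relevant direction. The same holds in three lossy models.

We have not obtained a formula for $\kappa^*$, and the gain supplied by our construction can be very small. Condition (b) refers to the capacity region and must be decided for each channel, as we did for the BMC. A complete criterion for sources with WZ rate loss remains open. For such sources, Theorem~\ref{thm:forward} improves on separate WZ and channel coding whenever optimal descriptions satisfy \eqref{eq:cond} and their rates satisfy $\nO R<\nC R$. However, interactive source coding may then provide a better separate scheme.

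\begin{appendix}

\subsection{Proof of Theorem~\ref{thm:forward}}\label{app:forward}
We use two standard facts about uniformly random binning. Let $(V_i,Z_i)$ be i.i.d., with $V$ finite-valued, and let $n\to\infty$.
\begin{itemize}
\item[(B1)] At a bin rate above $H(V|Z)$, the sequence $V^n$ can be decoded from its bin index and $Z^n$ with vanishing error probability \cite{egk}.
\item[(B2)] At a bin rate below $H(V|Z)$, the expected total variation distance between the uniform law and the conditional law of the bin index, given $Z^n$ and the binning map, vanishes \cite{yag}.
\end{itemize}
Both hold for an arbitrary alphabet of $Z$. Their proofs use only the law of large numbers for $-\log P(V|Z)$, followed by a union bound in (B1) and a second-moment bound in (B2).

Apply Lemma~\ref{lem:synth} with $k\ge k_0$ so large that
\begin{equation}\label{eq:k}
k\min\{R_1,R_2\}\ge1+\max\{r_1,r_2\}.
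\end{equation}
Put $\theta=\pi/k$, so that $\theta r\le R$. Write $\bar S_j=S_j^k$. Let $\bar Y_j$ equal $Y_j$ on $E$ and a blank symbol otherwise. The decoder's side information will be
\[
\Omega_{j'}=(\bar S_{j'},V_{j'},F_j,\bar Y_{j'}).
\]

\noindent\textbf{Claim 1}: $H(V_j|\Omega_{j'})\le H(V_j|\bar S_j)+kR_j-H(F_j|\bar S_{j'})-\pi r_j$.

\begin{IEEEproof}
Take $j=1$. We have $V_1-\bar S_1-\bar S_2-V_2$, and $V_1$ extends $U_1^k$ by private randomization. Hence
\[
H(V_1|\bar S_2,V_2)=H(V_1|\bar S_1)+I(V_1;\bar S_1|\bar S_2)=H(V_1|\bar S_1)+kR_1 .
\]
The flag $F_1$ is a function of $V_1$. Conditioning on it therefore subtracts $H(F_1|\bar S_2,V_2)=H(F_1|\bar S_2)$. The variables $(V_2,F_1)$ determine whether $E$ occurs. Conditioning further on $\bar Y_2$ subtracts
\[
I(V_1;\bar Y_2|\bar S_2,V_2,F_1)=\pi\,I(V_1;Y_2|\bar S_2,V_2,E),
\]
which is at least $\pi r_1$ by \eqref{eq:synth}.
\end{IEEEproof}

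\noindent\underline{\emph{Codebook Generation}}: Fix $\delta\in(0,1)$ and let $K=nk$. For each terminal, draw three independent random binnings:
\begin{align*}
J_j^{(0)}&\text{ of }V_j^n\text{ at rate }H(V_j|\bar S_j)-\delta,\\
J_j^{(1)}&\text{ of }V_j^n\text{ at rate }kR_j-\pi r_j-H(F_j|\bar S_{j'})+2\delta,\\
J_j^{(2)}&\text{ of }F_j^n\text{ at rate }H(F_j|\bar S_{j'})+\delta .
\end{align*}
The first rate is positive because $H(V_j|\bar S_j)\ge\log|\cX_j|\ge1$. The second is positive by \eqref{eq:k}. Draw the values of $J_1^{(0)}$ and $J_2^{(0)}$ uniformly in advance, and reveal them to both terminals. Also share independent uniform dithers on the two sets of index pairs $(J_j^{(1)},J_j^{(2)})$.

\smallskip\noindent\underline{\emph{Encoding}}: Terminal $j$ draws $V_j^n$ from the law $P_{V_j|\bar S_j}^{\otimes n}(\cdot|\bar S_j^n)$ conditioned on the bin $J_j^{(0)}$. If this bin has probability zero, it chooses $V_j^n$ arbitrarily.

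In Phase 1, terminal $j$ adds its dither to $(J_j^{(1)},J_j^{(2)})$ modulo the size of the index set. The two results are independent and uniform. The terminals exchange them by a channel code with vanishing average error probability and length
\[
\big\lceil n\big(\nC{kR-\pi r+(3\delta,3\delta)}+\delta\big)\big\rceil .
\]
Terminal $j'$ removes the dither and decodes $F_j^n$ from $J_j^{(2)}$ and $\bar S_{j'}^n$.

Phase 2 has $\lceil n(\pi+\delta)\rceil$ channel uses. Each terminal lists, in increasing order, the indices $i$ at which it believes that both flags equal one. It sends the corresponding symbols $X_{j,i}$, truncating or padding the list as needed.

\smallskip\noindent\underline{\emph{Decoding}}: Terminal $j'$ decodes $V_j^n$ from $(J_j^{(0)},J_j^{(1)})$ and $\Omega_{j'}^n$. It extracts $U_j^K$ and applies $h_j$ letter by letter. If decoding fails, it applies $h_j$ to an arbitrary description sequence.

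\smallskip\noindent\underline{\emph{Performance Analysis}}: Consider a reference experiment in which $V_j^n$ is drawn from $P_{V_j|\bar S_j}^{\otimes n}$ without conditioning, and its bin index $J_j^{(0)}$ is given to the other terminal for free. All later operations are unchanged.

\smallskip\noindent\textbf{Claim 2}: The total variation distance between the actual and reference experiments vanishes.

\begin{IEEEproof}
In the reference experiment, $J_1^{(0)}$ and $J_2^{(0)}$ are independent given the sources and the binning maps. By (B2), each conditional law is asymptotically uniform in expected total variation. In the actual experiment, they are exactly independent and uniform. Given the sources, the maps, and these two indices, the remaining variables have the same conditional law in both experiments.
\end{IEEEproof}

\noindent\textbf{Claim 3}: In the reference experiment, both sequences $V_j^n$ are decoded correctly with probability tending to one.

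\begin{IEEEproof}
The channel code of Phase 1 succeeds with probability tending to one. So does the decoding of the flags, by (B1). By the law of large numbers, the number of indices at which $E$ occurs is at most $n(\pi+\delta)$ with probability tending to one.

For each $i$, generate outputs $(Y_{1,i},Y_{2,i})$ from $(X_{1,i},X_{2,i})$ by an independent channel use. Since the channel is memoryless, we may couple Phase 2 so that it returns these outputs whenever the three events above occur. The pairs $(V_{j,i},\Omega_{j',i})$ defined from these outputs and the true flags are i.i.d.\ and independent of the binning maps. By Claim~1, the combined rate of $J_j^{(0)}$ and $J_j^{(1)}$ is at least $H(V_j|\Omega_{j'})+\delta$. Now apply (B1).
\end{IEEEproof}

Let $\mathcal B$ be the event that a decoding error occurs or that an empirical distortion exceeds $D_j+\delta$. Claims~2 and~3 and the law of large numbers give $\Pr(\mathcal B)\to0$ in the actual experiment. All shared and private random seeds are independent of the sources and the channel noise. We can therefore fix them so that $\Pr(\mathcal B)\to0$ still holds, which gives deterministic codes.

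The expected distortion of source $j$ is at most
\[
D_j+\delta+\E\Big[\mathbf 1_{\mathcal B}\,\frac1K\sum_{i=1}^K w_j(S_{j,i})\Big].
\]
The last term vanishes because averages of i.i.d.\ integrable variables are uniformly integrable. If $U_j=S_j$, the block error probability is at most $\Pr(\mathcal B)$. Finally, $N/K$ tends to
\[
\frac1k\Big(\pi+2\delta+\nC{kR-\pi r+(3\delta,3\delta)}\Big).
\]
Letting $\delta\to0$ and using \eqref{eq:closed} proves \eqref{eq:forward}. The stated dependence of $\theta$ follows from Lemma~\ref{lem:synth} and \eqref{eq:k}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:synth}}\label{app:synth}
Since $\nO r<1$, there are $\zeta>0$ and an input law $Q_0$ with $(1-\zeta)I_j(Q_0)\ge r_j$ for both $j$. Let $Q$ be the mixture of $Q_0$ and the uniform law, the latter having weight $\zeta$. Both $I_j$ are positive at the uniform law, because $C_1,C_2>0$. By concavity, $Q$ is a strictly positive law with
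\begin{equation}\label{eq:Q}
I_j(Q)>r_j,\qquad j=1,2.
\end{equation}
Put $\Lambda=\max_{x_1,x_2}|\ln Q(x_1,x_2)|$.

\smallskip\noindent\underline{\emph{Weakly Correlated Signs}}: Condition \eqref{eq:cond} is invariant under nonzero scaling of each $\varphi_j$. We may thus assume that $|\varphi_j|\le\frac12$ and that $\sigma=\E[\varphi_1\varphi_2]>\alpha_1\alpha_2$. Since $\sigma=\E[\varphi_{j'}\E[\varphi_j|S_{j'}]]$, both $\alpha_j$ are positive. Let $\mu=\min\{\alpha_1,\alpha_2\}$.

From a group of $q$ description symbols, terminal $j$ privately draws a sign $A_j\in\{\pm1\}$ with
\[
\E[A_j|U_j^q]=(\mu/\alpha_j)^q\prod_{i=1}^q\varphi_j(U_{j,i}).
\]
Each sign has mean zero, and
\[
\varepsilon=\E[A_1A_2]=\Big(\frac{\mu^2\sigma}{\alpha_1\alpha_2}\Big)^q\in(0,4^{-q}].
\]
Let $B=(S_2^q,U_2^q,A_2)$ be terminal 2's view of this group. The Markov structure gives
\[
\psi(B)=\E[A_1|B]=(\mu/\alpha_1)^q\prod_{i=1}^q\E[\varphi_1(U_{1,i})|S_{2,i}].
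\]
Hence $\eta=\E[\psi^2]=\mu^{2q}$. The same value results when the terminals are interchanged. By \eqref{eq:cond},
\begin{equation}\label{eq:ratio}
\eta/\varepsilon=(\alpha_1\alpha_2/\sigma)^q\to0\qquad\text{as }q\to\infty .
\end{equation}

\noindent\underline{\emph{Patterns and Flags}}: Set
\[
\tau=\tfrac12\ln\frac{1+\varepsilon}{1-\varepsilon},\qquad \ell=\Big\lceil\frac{\Lambda}{2\tau}\Big\rceil,\qquad m=2\ell|\cX_1| .
\]
Since $\tau\ge\varepsilon$, we have
\begin{equation}\label{eq:m}
m\le|\cX_1|(\Lambda+2)/\varepsilon .
\end{equation}
A sum of $\ell$ signs can take each of the values $-\ell,-\ell+2,\dots,\ell$. So for each $(x_1,x_2)$ there is $v(x_1,x_2)\in\{\pm1\}^\ell$ whose sum $\nu(x_1,x_2)$ satisfies
\begin{equation}\label{eq:nu}
|2\tau\,\nu(x_1,x_2)-\ln Q(x_1,x_2)|\le2\tau .
\end{equation}
Divide $m$ positions into segments of length $2\ell$, indexed by $x\in\cX_1$. Define patterns $a_1(x_1),a_2(x_2)\in\{\pm1\}^m$ as follows.
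\begin{itemize}
\item On segment $x_1$, the pattern $a_1(x_1)$ is identically $+1$. On every other segment, it is $+1$ on the first half and $-1$ on the second.
\item On segment $x$, the pattern $a_2(x_2)$ consists of two copies of $v(x,x_2)$.
\end{itemize}
Only segment $x_1$ contributes to the inner product, so $\langle a_1(x_1),a_2(x_2)\rangle=2\nu(x_1,x_2)$.

Let $k_0=mq$. Terminal $j$ forms $m$ signs $A_j^m$ from disjoint groups among its first $k_0$ symbols. It draws $X_j$ uniformly and independently, and sets
\[
V_j=(U_j^k,A_j^m,X_j),\qquad F_j=\mathbf 1\{A_j^m=a_j(X_j)\}.
\]
Let $Q'$ be the law of $(X_1,X_2)$ given $E$.

\smallskip\noindent\textbf{Claim 4}: $\pi=\Pr(E)$ is positive, and $e^{-4\tau}Q\le Q'\le e^{4\tau}Q$.

\begin{IEEEproof}
For signs $a$ and $a'$,
\[
\Pr(A_1=a,A_2=a')=\frac{1+\varepsilon aa'}4=\frac{\sqrt{1-\varepsilon^2}}4\,e^{\tau aa'}>0 .
\]
Multiplying over the $m$ groups shows that $Q'(x_1,x_2)$ is proportional to $e^{2\tau\nu(x_1,x_2)}$. By \eqref{eq:nu}, this weight is within a factor $e^{2\tau}$ of $Q(x_1,x_2)$. The normalizing constant is therefore within a factor $e^{2\tau}$ of one.
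\end{IEEEproof}

\noindent\textbf{Claim 5}: $I(X_j;S_{j'}^k,V_{j'}\mid X_{j'},E)\le4m\eta$ nats for $j=1,2$.

\begin{IEEEproof}
Take $j=1$; the other case is identical. Terminal 2's view consists of $X_2$, the group views $B_1,\dots,B_m$, and symbols beyond index $k_0$. The latter are independent of all the other variables involved.

Given $E$ and $(X_1,X_2)=(x_1,x_2)$, the $B_i$ are independent. The law of $B_i$ is $P_{B|A_1=a,A_2=a'}$, where $a$ and $a'$ are the $i$th entries of $a_1(x_1)$ and $a_2(x_2)$. By Bayes' rule, its density with respect to $P_{B|A_2=a'}$ is
\[
\frac{1+a\psi(B)}{1+\varepsilon aa'} .
\]
Relative entropy in nats is at most the $\chi^2$ divergence. Using $\E[\psi|A_2=a']=\varepsilon a'$, $\Pr(A_2=a')=\frac12$, and $\varepsilon\le\frac14$, we obtain
\[
D\big(P_{B|A_1=a,A_2=a'}\,\big\|\,P_{B|A_2=a'}\big)\le\frac{\operatorname{Var}(\psi\mid A_2=a')}{(1+\varepsilon aa')^2}\le\frac{2\eta}{(1-\varepsilon)^2}\le4\eta .
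\]
The product of the $m$ reference laws depends on $x_2$ but not on $x_1$. The conditional mutual information is at most the average relative entropy to this product, which is at most $4m\eta$.
\end{IEEEproof}

To finish, write $\Xi=(S_2^k,V_2)$, which includes $X_2$. Given $E$, the output $Y_2$ depends on $\Xi$ only through $(X_1,X_2)$. Hence
\begin{align*}
I(X_1;Y_2|\Xi,E)&=I_1(Q')-I(\Xi;Y_2|X_2,E)\\
&\ge I_1(Q')-I(\Xi;X_1|X_2,E).
\end{align*}
As $q\to\infty$, Claim~4 gives $Q'\to Q$. The last term tends to zero by Claim~5, \eqref{eq:ratio}, and \eqref{eq:m}. The same reasoning applies in the other direction. By \eqref{eq:Q}, inequality \eqref{eq:synth} therefore holds for some finite $q$, which we now fix. This choice, and hence $k_0$ and $\pi$, depends only on the quantities listed in the lemma. \hfill$\blacksquare$

\subsection{Proofs of Lemmas~\ref{lem:cut} and~\ref{lem:genie}}\label{app:converse}
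Consider a code sequence that meets the distortion constraints. Let $Z$ be any side information that is jointly i.i.d.\ with the sources. The conditional rate-distortion converse, or Fano's inequality in the lossless case, gives
\begin{equation}\label{eq:rdconv}
I(S_1^K;\hat S_1^K|Z^K)\ge K\big(R_{S_1|Z}(D_1)-o(1)\big).
\end{equation}

For Lemma~\ref{lem:cut}, take $Z=S_2$. Since $X_{2,n}$ is a function of $(S_2^K,Y_2^{n-1})$ and the channel is memoryless,
\[
I(S_1^K;\hat S_1^K|S_2^K)\le I(S_1^K;Y_2^N|S_2^K)\le\sum_{n=1}^N I(X_{1,n};Y_{2,n}|X_{2,n})\le NI_1(\bar Q).
\]
Here $\bar Q$ is the time-averaged input law. The same $\bar Q$ serves in the other direction, which proves the lemma.

For Lemma~\ref{lem:genie}, let $T_j$ be the list of maps $y_j^{n-1}\mapsto x_{j,n}$, $1\le n\le N$, selected by $S_j^K$. It takes finitely many values. Given $Z^K$, the sources are independent, and the outputs depend on them only through $(T_1,T_2)$. Thus
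\[
I(S_1^K;\hat S_1^K|Z^K)\le I(S_1^K;Y_2^N|S_2^K,Z^K)=I(T_1;Y_2^N|T_2,Z^K),
\]
and likewise in the other direction. For each value of $Z^K$, the variables $T_1$ and $T_2$ are independent, so \eqref{eq:derived} applies. By convexity, the pair of right-hand sides belongs to $N\cC$. Combining this with \eqref{eq:rdconv} proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:worst}}\label{app:worst}
For any source with conditional entropy pair $R$, Lemma~\ref{lem:cut} gives $\ks=\nC R\le\Gamma\nO R\le\Gamma\kappa^*$.

For the reverse inequality, choose $Q$ such that $r=(I_1(Q),I_2(Q))$ satisfies $\nC r=\Gamma$. Fix $\delta>0$, and let $(X_1^n,X_2^n)$ be i.i.d.\ with law $Q$. By (B1), for large $n$ there are functions $J_j$ of $X_j^n$ with the following two properties. Each takes at most $2^{n(H(X_j|X_{j'},Y_{j'})+\delta)}$ values. After uncoded transmission, $X_j^n$ can be decoded from $(J_j,X_{j'}^n,Y_{j'}^n)$ with error probability at most $\delta$.

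Define a single source letter by
\[
S_1=(X_1^n,J_2),\qquad S_2=(X_2^n,J_1).
\]
Then $H(S_j|S_{j'})=H(X_j^n|X_{j'}^n,J_j)\ge n(r_j-\delta)$. Hence $\ks\ge n(\Gamma-O(\delta))$.

Now send $X_1^n$ and $X_2^n$ uncoded, using the channel $n$ times per source letter. By Fano's inequality,
\[
H(S_j|S_{j'},Y_{j'}^n)\le1+\delta n\log|\cX_j| .
\]
Slepian--Wolf coding across source letters, followed by channel coding, removes this remaining uncertainty. Therefore $\kappa^*\le n(1+O(\delta))+O(1)$, with constants that depend only on the channel. Letting $n\to\infty$ and then $\delta\to0$ shows that the supremum is at least $\Gamma$. \hfill$\blacksquare$

\end{appendix}

\end{document}
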